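\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\vA}{\boldsymbol{A}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vr}{\boldsymbol{r}}
\newcommand{\vL}{\boldsymbol{L}}
\newcommand{\vW}{\boldsymbol{W}}
\newcommand{\vX}{\boldsymbol{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Erw}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vecone}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}

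\title{The sparse parity matrix: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a random $n\times n$ matrix over $\FF_2$ with independent entries that equal one with probability $d/n$.
Coja-Oghlan, Cooley, Kang, Lee and Ravelomanana discovered that the fraction of coordinates that vanish throughout the kernel converges to a constant if $d\leq\eul$, whereas for $d>\eul$ it is close to one of two constants, each with probability $1/2+o(1)$.
We give a short, self-contained proof of this theorem and of its counterpart for the overlap of two random solutions.
The proof treats the matrix and its transpose together, and it excludes the unstable fixed point by inspecting the classes of coordinates that agree in all kernel vectors.
It needs no message passing, no rank formula and no enumeration of solutions.
The result on vanishing coordinates comes out over any field and with an explicit error term.
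\end{abstract}

\maketitle

\section{Introduction}\label{Sec_intro}

\subsection{Motivation and background}
Away from isolated critical points, the macroscopic parameters of a sparse random structure tend to obey a law of large numbers.
Coja-Oghlan, Cooley, Kang, Lee and Ravelomanana~\cite{parity} found a strikingly basic exception.
Fix $d>0$ and let $\vA$ be an $n\times n$ matrix over $\FF_2$ whose entries are independent and equal to one with probability $p=d/n$.
They showed that for every $d>\eul$ the kernel of $\vA$ takes one of two macroscopically different shapes, as if decided by a fair coin.

Their proof is long.
It combines an analysis of Warning Propagation, the cut metric, the rank formula from~\cite{rank}, two moment computations, a switching argument and expansion estimates.
The purpose of this paper is to derive the same theorems from elementary linear algebra and the variance of the binomial distribution.

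\subsection{Frozen variables}
We refer to the column indices of an $n\times n$ matrix $A$ as \emph{variables}.
Variable $j$ is \emph{frozen} if $x_j=0$ for every $x\in\ker A$.
Write $\cF(A)$ for the set of frozen variables and put $f(A)=|\cF(A)|/n$.
Let $\alpha_*$ and $\alpha^*$ be the least and the greatest fixed point in $[0,1]$ of
\[
\phi_d(\alpha)=1-\exp\bigl(-d\exp(-d(1-\alpha))\bigr).
\]
The main theorem of~\cite{parity} reads as follows.

\begin{theorem}\label{Thm_frozen}
\begin{enumerate}[(i)]
\item If $d\leq\eul$, then $\alpha_*=\alpha^*$ and $f(\vA)\to\alpha_*$ in probability.
\item If $d>\eul$, then $\alpha_*<\alpha^*$, and for every fixed $0<\eps<\alpha^*-\alpha_*$ each of the events
\[
|f(\vA)-\alpha_*|<\eps\qquad\text{and}\qquad|f(\vA)-\alpha^*|<\eps
\]
has probability $\frac12+O(n^{-1/2}\log n)$.
\end{enumerate}
The same statements hold if the $0/1$ matrix $\vA$ is read over any other field.
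\end{theorem}

The error term and the last sentence go beyond~\cite[Theorem~1.1]{parity}, and cost no extra work.
The upper bound on $\eps$, which is tacit in~\cite{parity}, merely keeps each of the two intervals away from the centre of the other.

\subsection{The overlap}
Over $\FF_2$, pick $\tilde\vx\in\FF_2^n$ uniformly and independently of $\vA$, set $\vy=\vA\tilde\vx$, and let $\vx$ be a uniformly random solution of $\vA x=\vy$.
The \emph{overlap} and its conditional mean are
\[
R(\vx,\tilde\vx)=\frac1n\sum_{j=1}^n\vecone\{\vx_j=\tilde\vx_j\},\qquad
\bar R(\vA)=\Erw[R(\vx,\tilde\vx)\mid\vA,\vy].
\]
We also recover the second main result of~\cite{parity}: the overlap concentrates given the matrix, but for $d>\eul$ it does not concentrate unconditionally.

\begin{theorem}\label{Thm_overlap}
For all $d>0$ we have $\Erw|R(\vx,\tilde\vx)-\bar R(\vA)|=O(n^{-1/4})$.
\begin{enumerate}[(i)]
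\item If $d\leq\eul$, then $R(\vx,\tilde\vx)\to(1+\alpha_*)/2$ in probability.
\item If $d>\eul$ and $0<\eps<(\alpha^*-\alpha_*)/2$, then each of the events
\[
\Bigl|\bar R(\vA)-\frac{1+\alpha_*}2\Bigr|<\eps\qquad\text{and}\qquad\Bigl|\bar R(\vA)-\frac{1+\alpha^*}2\Bigr|<\eps
\]
has probability $\frac12+o(1)$.
\end{enumerate}
\end{theorem}

\subsection{Techniques}
We keep the division into three steps from~\cite{parity}, but carry the steps out differently.
Let $u$ and $v$ be the fractions of unfrozen variables of $\vA$ and of $\vA^\top$.
Here is an informal outline.

\begin{description}
\item[FIX] The number $v$ is the fraction of rows that lie in the span of the other rows.
Typically a fresh row lies in that span only if all its variables are frozen, which has probability about $\eul^{-du}$.
So $v\approx\eul^{-du}$, and by transposition $u\approx\eul^{-dv}$.
For $d>\eul$ these equations have a diagonal solution $(c,c)$ and two further solutions that are mirror images of each other.

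\item[STAB] Call two unfrozen variables twins if they agree in every kernel vector.
A row with exactly two unfrozen variables makes them twins.
Hence the twin classes grow like a branching process with mean offspring $d^2uv$, and this mean exceeds one at $(c,c)$.
On the other hand, no class has linear size.
Thus, there is a scale such that the classes above that scale cover a small but positive fraction of the variables.
One step of the branching process shows that this fraction is larger than itself.
This rules out $(c,c)$.

\item[EQ] Transposition exchanges the two remaining solutions and preserves the distribution of $\vA$.
They are therefore equally likely.
\end{description}

A single estimate controls the errors in the first two steps.
Since the number of zero rows of $\vA$ fluctuates on the scale $\sqrt n$, erasing a few rows changes the mean of a bounded symmetric statistic by $O(n^{-1/2})$.
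If the statistic is monotone, then its value is stable as well.

\subsection{Discussion}
The saving over~\cite{parity} has two sources.
First, we apply the transposition symmetry to the pair $(u,v)$, while~\cite{parity} applies it to the `slush', the minor that Warning Propagation leaves undecided.
This makes Sections~4, 7 and~8 of that paper unnecessary.
Second, the argument about twins replaces the count of covers and their extensions in~\cite[Section~6]{parity}, and with it the rank formula.
The longer route does yield information that ours does not: it shows that the aspect ratio of the slush determines which of the two outcomes occurs.

Several ingredients are borrowed.
The idea of hiding a perturbation among the zero rows is from~\cite[Section~5.1 and Appendix~A]{parity}; our matrix $\vA^\circ$ below undoes the planting of a depth-two tree used there.
Bounding the number of short linear relations by the number of newly frozen variables is the idea behind the pinning lemma of~\cite{Ayre,rank}.
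Van der Hofstad, M\"uller and Zhu~\cite{HMZ} track the frozen variables of a matrix and of its transpose simultaneously, and derive fixed point equations for random proportions from exchangeability and stability.
Lemma~\ref{Lemma_average} is an argument of that type.
Finally, the transform by which we measure class sizes is the order parameter of percolation in an external field, as in Aizenman and Barsky~\cite{AB}.
No result from these papers is used in the proofs.

\subsection{Further related work}
We are not aware of a proof of Theorem~\ref{Thm_frozen} other than the original one.
Its combination of Warning Propagation and moment computations was later adapted to random $k$-XORSAT~\cite{XOR}.
Over the reals, Glasgow, Kwan, Sah and Sawhney~\cite{GKSS} determined the exact rank of $\vA$ for $d\neq\eul$ in terms of Karp--Sipser leaf removal.
For the cavity method and its stability heuristics, which motivate {\bf FIX} and {\bf STAB}, see~\cite{MM}.

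\section{Organisation}\label{Sec_org}

We now state the four facts on which the theorems rest and deduce the theorems from them.
Apart from the proof of Theorem~\ref{Thm_overlap}, all arguments are valid over an arbitrary field.

\subsection{Preliminaries and notation}
Throughout, $d$ is fixed and $n$ is large.
Constants in $O(\,\cdot\,)$ depend only on $d$ and, in the proof of Theorem~\ref{Thm_frozen}, on $\eps$.
We write $a_+=\max\{a,0\}$, and $e_j$ for the $j$th unit vector.
For an $n\times n$ matrix $A$ let
\[
u(A)=1-f(A),\qquad v(A)=1-f(A^\top).
\]
The row space is the annihilator of the kernel, so $j\in\cF(A)$ if and only if $e_j$ is in the row space of $A$.
Call a row \emph{redundant} if it is in the span of the other rows.
Row $i$ is redundant if and only if $y_i\neq0$ for some $y\in\ker A^\top$.
Hence $v(A)$ is the fraction of redundant rows.

Two unfrozen variables $j,k$ are \emph{twins} if the linear forms $x\mapsto x_j$ and $x\mapsto x_k$ on $\ker A$ are proportional.
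(Over $\FF_2$ this means that they are equal.)
This is an equivalence relation on the unfrozen variables.
Let $s_A(j)$ be the size of the class of $j$, and set $s_A(j)=\infty$ if $j$ is frozen.
If $A'$ arises from $A$ by replacing some rows by zero, then $\ker A\subseteq\ker A'$, and therefore
\begin{equation}\label{eq_mono}
\cF(A')\subseteq\cF(A),\qquad s_{A'}(j)\leq s_A(j)\quad\text{for all }j.
\end{equation}
Indeed, two twins of $A'$ are either both frozen in $A$ or twins in $A$.

\subsection{The fixed point equations}
Consider the system
\begin{equation}\label{eq_system}
u=\eul^{-dv},\qquad v=\eul^{-du}\qquad(u,v\in[0,1]),
\end{equation}
and let $c\in(0,1)$ be the unique solution of $c=\eul^{-dc}$.
Section~\ref{Sec_calc} contains the proof of the following lemma.

\begin{lemma}\label{Lemma_calc}
If $d\leq\eul$, then $\alpha_*=\alpha^*=1-c$ and $(c,c)$ is the only solution of \eqref{eq_system}.
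If $d>\eul$, then $dc>1$ and $\alpha_*<1-c<\alpha^*$, and the solutions are $(c,c)$, $(1-\alpha_*,1-\alpha^*)$ and $(1-\alpha^*,1-\alpha_*)$.
\end{lemma}

The next two propositions are steps {\bf FIX} and {\bf STAB}.
They are proved in Sections~\ref{Sec_fix} and~\ref{Sec_stab}, after some preparations in Section~\ref{Sec_perturb}.

\begin{proposition}\label{Prop_fix}
For all $d>0$ we have
$\Erw\bigl[(v(\vA)-\eul^{-du(\vA)})^2+(u(\vA)-\eul^{-dv(\vA)})^2\bigr]=O(n^{-1/2})$.
\end{proposition}

\begin{proposition}\label{Prop_stab}
For every $d>\eul$ there is $\eta>0$ such that $\pr[|u(\vA)-c|\leq\eta]=O(n^{-1/2}\log n)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm_frozen}]
Fix $\eta>0$.
By compactness, $(v-\eul^{-du})^2+(u-\eul^{-dv})^2$ is bounded away from zero on the points of $[0,1]^2$ at $\ell^\infty$-distance at least $\eta$ from all solutions of \eqref{eq_system}.
Proposition~\ref{Prop_fix} and Markov's inequality thus show that with probability $1-O(n^{-1/2})$ the pair $(u(\vA),v(\vA))$ is within $\eta$ of a solution.
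Together with Lemma~\ref{Lemma_calc} this proves (i).

For (ii) take $\eta<\min\{\eps,\alpha^*-\alpha_*-\eps\}$ so small that Proposition~\ref{Prop_stab} applies.
Let $\cE_*$ and $\cE^*$ be the events that $(f(\vA),f(\vA^\top))$ is within $\eta$ of $(\alpha_*,\alpha^*)$ and of $(\alpha^*,\alpha_*)$, respectively.
They are disjoint, and by Lemma~\ref{Lemma_calc} and Proposition~\ref{Prop_stab} their union has probability $1-O(n^{-1/2}\log n)$.
Because $\vA^\top$ has the same distribution as $\vA$, we have $\pr[\cE_*]=\pr[\cE^*]$.
Finally, $|f(\vA)-\alpha_*|<\eps<|f(\vA)-\alpha^*|$ on $\cE_*$, and the same holds on $\cE^*$ with $\alpha_*$ and $\alpha^*$ exchanged.
\end{proof}

\subsection{The overlap}
The probability that two independent uniformly random variables of $A$ are twins equals
\[
\tau(A)=\frac1{n^2}\sum_{j\notin\cF(A)}s_A(j).
\]
The following bound, proved in Section~\ref{Sec_fix}, also enters into the proof of Proposition~\ref{Prop_stab}.

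\begin{proposition}\label{Prop_twins}
For all $d>0$ we have $\Erw[\tau(\vA)]=O(n^{-1/2})$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm_overlap}]
Given $\vA$ and $\vy$, the vector $\vz=\vx-\tilde\vx$ is uniform on $\ker\vA$, and the overlap is the fraction of its zero entries.
Frozen entries of $\vz$ vanish and unfrozen ones are uniform on $\FF_2$.
Hence $\bar R(\vA)=(1+f(\vA))/2$.
Two distinct non-zero linear forms over $\FF_2$ are linearly independent, so two unfrozen entries are independent unless they are twins.
The conditional variance of the overlap is therefore $\tau(\vA)/4$.
Now apply Proposition~\ref{Prop_twins} and Theorem~\ref{Thm_frozen}.
\end{proof}

\section{Fixed points}\label{Sec_calc}

\begin{proof}[Proof of Lemma~\ref{Lemma_calc}]
Put $\psi(u)=\eul^{-du}$ and $H=\psi\circ\psi$, so that $H(u)=1-\phi_d(1-u)$.
The solutions of \eqref{eq_system} are the pairs $(u,\psi(u))$ with $H(u)=u$, and $c$ is one such $u$.
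Since $d=dc\,\eul^{dc}$, we have $dc>1$ if and only if $d>\eul$.
Moreover,
\[
H'(u)=d\,z\eul^{-z},\qquad\text{where }z=d\psi(u).
\]
The function $z\eul^{-z}$ increases strictly up to its maximum $1/\eul$ at $z=1$ and decreases strictly afterwards.
If $d\leq\eul$, then $H(u)-u$ is therefore strictly decreasing, and $c$ is its only zero.

If $d>\eul$, then $H'$ takes the value one at most twice, so $H$ has at most three fixed points by Rolle's theorem.
As $H'(c)=(dc)^2>1$, $H(0)>0$ and $H(1)<1$, there is a fixed point on either side of $c$.
These must be $1-\alpha^*$ and $1-\alpha_*$.
The map $\psi$ permutes the fixed points of $H$ and reverses their order, so it swaps these two.
\end{proof}

\section{Perturbing the matrix}\label{Sec_perturb}

We compare $\vA$ with two matrices that have fewer non-zero rows:
\begin{itemize}
\item $\vA^-$ is obtained by replacing the first row by zero;
\item $\vA^\circ$ is obtained by replacing every row that has a one in the first column by zero.
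\end{itemize}
In this section $\vA'$ stands for either of them.
A \emph{statistic} is a function from the $n\times n$ matrices to $[0,1]$ that is invariant under permutations of the rows and of the columns.
Examples are $u$, $v$, $\tau$ and, for $t>0$,
\[
g_t(A)=\frac1n\sum_{j=1}^n\exp(-t\,s_A(j))\qquad(\text{with }\eul^{-\infty}=0).
\]
Let $q=(1-p)^n=\eul^{-d}+O(1/n)$ be the probability that a given row of $\vA$ is zero.

\begin{lemma}\label{Lemma_hide}
Uniformly over all statistics $\Psi$ we have $\Erw[\Psi(\vA')]=\Erw[\Psi(\vA)]+O(n^{-1/2})$.
\end{lemma}

\begin{proof}
Let $Z(A)$ and $Y(A)$ be the numbers of zero rows and zero columns of $A$.
The rows of $\vA^\circ$ are independent.
Each is zero with probability $q+p$, and equals a given non-zero vector with first entry zero with the same probability as a row of $\vA$.
Hence, for every matrix $A$,
\begin{align*}
\pr[\vA^-=A]&=\pr[\vA=A]\cdot\vecone\{\text{row 1 of $A$ is zero}\}/q,\\
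\pr[\vA^\circ=A]&=\pr[\vA=A]\cdot\vecone\{\text{column 1 of $A$ is zero}\}\,(1+p/q)^{Z(A)}.
\end{align*}
By symmetry it follows that $\Erw[\Psi(\vA')]=\Erw[\Psi(\vA)\vL]$, where
\[
\vL=\frac{Z(\vA)}{qn}\qquad\text{or}\qquad\vL=\frac{Y(\vA)}n\,(1+p/q)^{Z(\vA)},
\]
respectively.
Because $n\log(1+p/q)=O(1)$, in both cases $\vL$ is an $O(1)$-Lipschitz function of $(Z(\vA)/n,Y(\vA)/n)\in[0,1]^2$.
Both $Z(\vA)$ and $Y(\vA)$ have distribution $\Bin(n,q)$, so $\vL$ has variance $O(1/n)$.
Taking $\Psi=1$ shows that $\Erw[\vL]=1$.
Thus $\Erw|\vL-1|=O(n^{-1/2})$.
\end{proof}

\begin{corollary}\label{Cor_stable}
Uniformly in $t>0$,
\[
\Erw|u(\vA')-u(\vA)|+\Erw|g_t(\vA')-g_t(\vA)|+\Erw|v(\vA^-)-v(\vA)|=O(n^{-1/2}).
\]
\end{corollary}

\begin{proof}
By \eqref{eq_mono} the first two differences are non-negative, so Lemma~\ref{Lemma_hide} bounds their expectations.
A row other than the first that is redundant in $\vA^-$ is redundant in $\vA$.
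Hence $v(\vA^-)\leq v(\vA)+1/n$.
This gives $|v(\vA^-)-v(\vA)|\leq v(\vA)-v(\vA^-)+2/n$, and Lemma~\ref{Lemma_hide} applies again.
\end{proof}

The next lemma turns an estimate for one row or one variable into an estimate for the average over all of them, even if that average is not concentrated.

\begin{lemma}\label{Lemma_average}
Let $\Psi_1,\Psi_2$ be statistics and let $\vX\in[0,1]$ be a random variable such that
\begin{enumerate}[(a)]
\item $\Erw[\vX\Psi(\vA)]=\Erw[\Psi_1(\vA)\Psi(\vA)]$ for every statistic $\Psi$,
\item $\Erw|\Psi_1(\vA)-\Psi_1(\vA')|+\Erw|\Psi_2(\vA)-\Psi_2(\vA')|\leq\xi$,
\item $\Erw\bigl[(\Erw[\vX\mid\vA']-\Psi_2(\vA'))_+\bigr]\leq\xi$.
\end{enumerate}
Then $\Erw\bigl[(\Psi_1(\vA)-\Psi_2(\vA))_+^2\bigr]\leq3\xi$.
\end{lemma}

\begin{proof}
The function $D=(\Psi_1-\Psi_2)_+$ is a statistic.
Using (a), (b) and (c) in this order, we obtain
\[
\Erw[D(\vA)^2]=\Erw[(\vX-\Psi_2(\vA))D(\vA)]\leq\Erw[(\vX-\Psi_2(\vA'))D(\vA')]+2\xi\leq3\xi.\qedhere
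\]
\end{proof}

\section{Adding a row}\label{Sec_fix}

Let $\vr$ be the first row of $\vA$, and write $\cR$ for the row space of $\vA^-$ and $\cF^-=\cF(\vA^-)$.
Note that $\vr$ is independent of $\vA^-$.

\subsection{Proof of Proposition~\ref{Prop_fix}}
Let $\vX=\vecone\{\vr\in\cR\}$ indicate that the first row is redundant.
If the support of $\vr$ is contained in $\cF^-$, then $\vX=1$.
Given $\vA^-$, this containment has probability
\[
(1-p)^{nu(\vA^-)}=\eul^{-du(\vA^-)}+O(1/n).
\]
In every other case where $\vX=1$, we have $\vr_j=1$ for some $j\notin\cF^-$.
Changing the $j$th entry of $\vr$ from one to zero, we find
\begin{align*}
\pr[\vr\in\cR,\ \vr_j=1,\ j\notin\cF^-]
&=\frac p{1-p}\,\pr[\vr+e_j\in\cR,\ \vr_j=0,\ j\notin\cF^-]\\
&\leq\frac p{1-p}\,\pr[j\in\cF(\vA)\setminus\cF^-],
\end{align*}
because $\vr+e_j\in\cR$ implies that $e_j$ is in the row space of $\vA$.
The sum of these bounds over all $j$ is $\frac d{1-p}\Erw[u(\vA^-)-u(\vA)]$, which is $O(n^{-1/2})$ by Corollary~\ref{Cor_stable}.
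Consequently,
\begin{equation}\label{eq_row}
\Erw\bigl|\Erw[\vX\mid\vA^-]-\eul^{-du(\vA^-)}\bigr|=O(n^{-1/2}).
\end{equation}

Apply Lemma~\ref{Lemma_average} with $\vA'=\vA^-$, $\Psi_1=v$ and $\Psi_2=\eul^{-du}$.
Condition (a) holds because the rows are exchangeable.
Corollary~\ref{Cor_stable} and \eqref{eq_row} give (b) and (c) with $\xi=O(n^{-1/2})$.
For the same reasons the lemma applies to $1-\vX$, $1-\Psi_1$ and $1-\Psi_2$.
Adding the two conclusions yields
\[
\Erw\bigl[(v(\vA)-\eul^{-du(\vA)})^2\bigr]=O(n^{-1/2}).
\]
The other half of the proposition is this bound applied to $\vA^\top$.\qed

\subsection{Proof of Proposition~\ref{Prop_twins}}
If $\vr=e_j$ for some $j\notin\cF^-$, then the entire class of $j$ in $\vA^-$ is frozen in $\vA$.
Hence
\[
\Erw[u(\vA^-)-u(\vA)\mid\vA^-]\geq p(1-p)^{n-1}\sum_{j\notin\cF^-}\frac{s_{\vA^-}(j)}n\geq dq\,\tau(\vA^-).
\]
Thus $\Erw[\tau(\vA^-)]=O(n^{-1/2})$ by Corollary~\ref{Cor_stable}, and Lemma~\ref{Lemma_hide} transfers this bound to $\vA$.\qed

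\section{The unstable fixed point}\label{Sec_stab}

For $t>0$ define
\[
h_t(A)=u(A)-g_t(A)=\frac1n\sum_{j\notin\cF(A)}\bigl(1-\exp(-t\,s_A(j))\bigr).
\]
This is a smoothed count of the variables whose class has size at least about $1/t$.
Further, let
\[
\Gamma(u,h)=\exp\bigl(-d\eul^{-du}(1+dh)\bigr)\qquad(u,h\in[0,1]).
\]

\subsection{The class of a single variable}
The following lemma expresses one step of the branching process of twins.

\begin{lemma}\label{Lemma_branch}
Uniformly in $t>0$ we have
$\Erw\bigl[\bigl(g_t(\vA)-\Gamma(u(\vA),h_t(\vA))\bigr)_+^2\bigr]=O(n^{-1/2})$.
\end{lemma}

\begin{proof}
Call a row of $\vA$ \emph{erased} if it has a one in the first column.
Condition on $\vA^\circ$, and abbreviate $u^\circ=u(\vA^\circ)$, $h^\circ=h_t(\vA^\circ)$ and $s^\circ=s_{\vA^\circ}$.
Let $Z^\circ$ be the number of zero rows of $\vA^\circ$.
Each of these rows is, independently, an erased row of $\vA$ with probability $\pi=p/(p+q)$.
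The entries of the erased rows in columns $2,\dots,n$ are independent and equal to one with probability $p$.

Let $U$ be the set of variables $j\neq1$ that are unfrozen in $\vA^\circ$.
Since the first column of $\vA^\circ$ is zero, variable $1$ forms a class of its own in $\vA^\circ$, and $|U|=nu^\circ-1$.
Give each erased row the \emph{weight}
\[
\begin{cases}
\infty&\text{if it has no one in the columns of $U$,}\\
s^\circ(j)&\text{if it has exactly one, namely in column $j\in U$,}\\
0&\text{otherwise,}
\end{cases}
\]
and let $\vW$ be the sum of the weights.
Let $\cC$ be the event that there are twins $j,k\in U$ of $\vA^\circ$, possibly with $j=k$, and two different erased rows that have a one in column $j$ and in column $k$, respectively.
We claim that
\begin{equation}\label{eq_weight}
s_{\vA}(1)\geq\vW\qquad\text{unless $\cC$ occurs.}
\end{equation}
To see this we may assume that variable $1$ is unfrozen in $\vA$.
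As $\cF(\vA^\circ)\subseteq\cF(\vA)$, a row of infinite weight would force $x_1=0$ on $\ker\vA$, so there is no such row.
A row whose only one in $U$ is in column $j$ forces $x_1=-x_j$ on $\ker\vA$.
Hence the class of $j$ in $\vA^\circ$ is contained in the class of $1$ in $\vA$.
Unless $\cC$ occurs, different rows contribute different classes.
This proves \eqref{eq_weight}.

A union bound over the two rows and the pair $(j,k)$ gives
\begin{equation}\label{eq_collision}
\pr[\cC\mid\vA^\circ]\leq(n\pi)^2\cdot n^2\tau(\vA^\circ)\cdot p^2=O(\tau(\vA^\circ)).
\end{equation}
Moreover, if $w$ is the weight of an erased row, then the conditional mean $\theta\in[0,1]$ of $1-\eul^{-tw}$ equals
\[
\theta=(1-p)^{|U|}+p(1-p)^{|U|-1}\sum_{j\in U}\bigl(1-\eul^{-ts^\circ(j)}\bigr)
=\eul^{-du^\circ}(1+dh^\circ)+O(1/n).
\]
By the independence of the rows,
\begin{equation}\label{eq_laplace}
\Erw[\eul^{-t\vW}\mid\vA^\circ]=(1-\pi\theta)^{Z^\circ}\leq\eul^{-\pi Z^\circ\theta}
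\leq\Gamma(u^\circ,h^\circ)+|\pi Z^\circ-d|+O(1/n).
\end{equation}

Now let $\vX=\exp(-t\,s_{\vA}(1))$.
Combining \eqref{eq_weight}--\eqref{eq_laplace}, we obtain
\begin{equation}\label{eq_cavity}
\Erw[\vX\mid\vA^\circ]-\Gamma(u^\circ,h^\circ)\leq|\pi Z^\circ-d|+O(\tau(\vA^\circ))+O(1/n).
\end{equation}
Since $Z^\circ$ has distribution $\Bin(n,p+q)$, the random variable $\pi Z^\circ$ has mean $d$ and variance $O(1/n)$.
In addition, $\Erw[\tau(\vA^\circ)]=O(n^{-1/2})$ by Proposition~\ref{Prop_twins} and Lemma~\ref{Lemma_hide}.
So the right hand side of \eqref{eq_cavity} has expectation $O(n^{-1/2})$.
This is condition (c) of Lemma~\ref{Lemma_average} for $\vA'=\vA^\circ$, $\Psi_1=g_t$ and $\Psi_2=\Gamma(u,h_t)$.
Condition (a) holds because the columns are exchangeable, and (b) follows from Corollary~\ref{Cor_stable} because $\Gamma$ is Lipschitz.
None of the error terms depends on $t$, so Lemma~\ref{Lemma_average} completes the proof.
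\end{proof}

\subsection{Proof of Proposition~\ref{Prop_stab}}
Since $c=\eul^{-dc}$, we have
\[
c-h-\Gamma(c,h)=c\bigl(1-\eul^{-d^2ch}\bigr)-h.
\]
At $h=0$ this function vanishes and has derivative $(dc)^2-1$, which is positive by Lemma~\ref{Lemma_calc}.
Hence it is positive on $[\delta,2\delta]$ for some $0<\delta\leq c/4$.
By compactness there is $0<\eta\leq c/2$ such that
\begin{equation}\label{eq_gap}
u-h-\Gamma(u,h)\geq\eta\qquad\text{whenever }|u-c|\leq\eta\text{ and }\delta\leq h\leq2\delta.
\end{equation}

Let $T=\{2^{-k}:0\leq k\leq\lceil2\log_2n\rceil\}$, and let $A$ be any matrix with $|u(A)-c|\leq\eta$.
Every class has between $1$ and $n$ elements, and $1-\eul^{-2z}\leq2(1-\eul^{-z})$ for $z\geq0$.
Therefore,
\[
h_1(A)\geq u(A)/2\geq\delta,\qquad h_t(A)\leq tn,\qquad h_t(A)\leq2h_{t/2}(A).
\]
Let $t$ be the least element of $T$ with $h_t(A)\geq\delta$; it exists by the first inequality.
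By the second one, $t>\min T$ for large $n$, so that $h_{t/2}(A)<\delta$.
The third one then gives $h_t(A)\leq2\delta$.
Since $g_t=u-h_t$, \eqref{eq_gap} shows that $g_t(A)-\Gamma(u(A),h_t(A))\geq\eta$.
Thus, Lemma~\ref{Lemma_branch} and Markov's inequality yield
\[
\pr[|u(\vA)-c|\leq\eta]\leq\sum_{t\in T}\pr\bigl[g_t(\vA)-\Gamma(u(\vA),h_t(\vA))\geq\eta\bigr]=O(n^{-1/2}\log n),
\]
as required.\qed

\end{document}
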